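\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{mathrsfs,amssymb,amsmath,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scT}{\mathscr{T}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfG}{\mathbf{G}}
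\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lp}{\llparenthesis\,}
\newcommand{\rp}{\,\rrparenthesis}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\tri}{|\!|\!|}
\allowdisplaybreaks

\title{A contraction and truncation approach to the reconstruction theorem and the multilevel Schauder estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoshino (2025) proved the reconstruction theorem and the multilevel Schauder estimate for regularity-integrability structures, with weights and with kernels that are not translation invariant. We give simpler proofs of both theorems in this generality. The reconstruction is the fixed point of a contraction. The Schauder estimate follows from one Taylor approximation of a truncated kernel and the equivalence of norms on polynomials. The local Lipschitz estimates are special cases of the estimates for a single model.
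\end{abstract}

\section{Introduction}

Hairer's theory of regularity structures \cite{Hai14} describes the solution of a singular stochastic PDE through local expansions. A \emph{model} assigns a distribution $\Pi_x\tau$ to each symbol $\tau$ and base point $x$, and a \emph{modelled distribution} $f$ selects a combination $f(x)$ of symbols at each point. Two analytic results make this description usable. The \emph{reconstruction theorem} produces a distribution $\mcR f$ which is close to $\Pi_xf(x)$ near every $x$. The \emph{multilevel Schauder estimate} says that a kernel $K$ gaining $\beta$ derivatives has a counterpart $\mcK$ which raises the order of modelled distributions by $\beta$.

Both results have been revisited many times. Reconstruction has been proved by Fourier analysis \cite{GIP15}, by mollification \cite{ST18, FH20, CZ20, ZK23}, and by semigroups \cite{OW19, BH26}; Besov versions are in \cite{HL17, BL23}. For the Schauder estimate see \cite{HL17, BH26}, and \cite{BCZ23, CDRS26} for formulations in terms of germs. The work closest to ours is Hoshino's paper \cite{Hos25}, continued in \cite{HT24}. It derives both theorems from upper bounds on a semigroup $\{Q_t\}$, and lets each symbol have its own integrability exponent.

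Our aim is to simplify the proofs of the two main theorems of that paper, \cite[Theorems 4.1 and 5.12]{Hos25}. They are Theorems \ref{thm:rec} and \ref{thm:sch} below. There are three ingredients.

(I) \emph{Contraction.} In \cite{Hos25} the reconstruction is built by dyadic chaining and two successive limits in different topologies, and uniqueness is a further step. We observe that a reconstruction is, by definition, a common fixed point of the maps
$$
(S_\lambda u)_t=Q_{(1-\lambda)t}\,u_{\lambda t},\qquad 0<\lambda<1,
$$
in a certain affine space. These maps commute and one of them is a contraction, so Banach's theorem gives existence, uniqueness and the bounds together. The analytic input is the usual coherence estimate, and the Picard iterates are the approximations of \cite{OW19, BH26, Hos25}. The same pattern of argument is familiar from Tate's construction of canonical heights (see \cite{CS93}) and from the stability of functional equations \cite{Rad03}. Uniqueness is used in a similar way in the sewing lemma of \cite{FP06}.

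(II) \emph{Truncation.} The Schauder estimate amounts to bounding the coefficients of a polynomial attached to two base points $x,y$. In \cite{Hai14, Hos25} each coefficient is decomposed in two different ways, for small and for large scales, and the pieces are estimated one by one. The proof in \cite{BCZ23} passes through spaces of germs modulo polynomials. We instead remove from $K$ all scales below the distance between $x$ and $y$. The \emph{values} of the polynomial are then sums of Taylor errors of the truncated kernel, and one estimate (Lemma \ref{lem:key}) bounds all of them. Recovering coefficients from values goes back to Campanato \cite{Cam64}. In regularity structures it is the \emph{three-point argument} of \cite[Section 4.5]{LO22} and \cite{LOTT24, BOT24}, where it is applied to the model itself. In our setting $K\Pi_x\tau$ need not be a function, and the truncation is what makes that argument available. The idea of treating $\mcR f-\Pi_xf(x)$ like one more $\Pi_x\tau$ is from \cite[Remark 5.22]{Hai14} and \cite{BCZ23}.

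(III) \emph{Doubling.} By the standard device of doubling the space, a pair of models becomes a single model. Hence no estimate has to be repeated for differences.

The proofs use no result of the papers above. Two points in the formulation of \cite{Hos25} need care. The Besov space containing $\mcR f$ must be understood as the space of elements of finite norm, which is what the proof in \cite{Hos25} provides; with the completion written there, the statement is false (Remark \ref{rem:little}). Also, we include in the definition of a model a semigroup identity which \cite{Hos25} obtains by approximation (Remark \ref{rem:model}).

Sections \ref{sec:besov} and \ref{sec:RI} set up the spaces, the models and the doubling. The reconstruction theorem is proved in Section \ref{sec:rec}, and the multilevel Schauder estimate in Section \ref{sec:sch}.

\section{Semigroups and their Besov spaces}\label{sec:besov}

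\subsection{Notations}

Fix $d\ge1$, a scaling $\mfs\in[1,\infty)^d$, and $\ell>0$. For $\bfk\in\bbN^d$, where $\bbN=\{0,1,\dots\}$, and for $x\in\bbR^d$ and $t>0$, put
$$
|\bfk|_\mfs=\sum_i\mfs_ik_i,\qquad \|x\|_\mfs=\sum_i|x_i|^{1/\mfs_i},\qquad t^{\pm\mfs/\ell}x=(t^{\pm\mfs_i/\ell}x_i)_i,\qquad \bbN[\mfs]=\{|\bfk|_\mfs\,;\,\bfk\in\bbN^d\}.
$$
The function $\|\cdot\|_\mfs$ is subadditive, and $|x^\bfk|\le\|x\|_\mfs^{|\bfk|_\mfs}$. The \emph{degree} of $x^\bfk$ is $|\bfk|_\mfs$. Let $G:\bbR^d\to[0,\infty)$ be measurable, and let $G_t(x)=t^{-\sum_i\mfs_i/\ell}G(t^{-\mfs/\ell}x)$.

Constants hidden in $\lesssim$ may depend on the semigroup, the weights, the index set $\bfA$, the exponents, and the norms of the monomials $X^\bfk$ of Section \ref{sec:sch}. They do not depend on the Banach spaces $\bfT_\bfa$, the model, the modelled distribution, or its reconstruction. Functions of several variables are jointly measurable. An identity involving points $x,x-h,x-h'$ is meant for all $h,h'$ and almost every $x$.

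\subsection{Weights and semigroups}

\begin{defi}
A continuous $w:\bbR^d\to(0,1]$ is a \emph{$G$-controlled weight} if it comes with a continuous $w^*:\bbR^d\to[1,\infty)$ satisfying $w(x+y)\le w^*(x)w(y)$ and
\begin{equation}\label{eq:controlled}
\sup_{0<t\le T}\,\sup_{x}\ \|x\|_\mfs^n\,w^*(t^{\mfs/\ell}x)\,G(x)<\infty\qquad(n\ge0,\ T>0).
\end{equation}
As in \cite{Hos25}, products of weights are taken with $(wv)^*=w^*v^*$.
\end{defi}

For $g$ with values in a Banach space $V$, let $\|g\|_{L^p(w;V)}=\big\|w\|g\|_V\big\|_{L^p}$. We drop $V$ when it is clear. The two conditions on $w^*$ give, after a change of variables,
\begin{align}
\|g(\cdot-h)\|_{L^p(w)}&\le w^*(h)\|g\|_{L^p(w)},\label{eq:shift}\\
\int G_t(h)\,w^*(h)\,\|h\|_\mfs^m\,dh&\lesssim t^{m/\ell}\qquad(m\ge0,\ 0<t\le2).\label{eq:moment}
\end{align}

\begin{defi}\label{def:Q}
A \emph{$G$-type semigroup} is a family of continuous kernels $Q_t(x,y)$, differentiable in $t>0$, such that $\int Q_t(x,y)dy\to1$ as $t\downarrow0$ and
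\begin{gather*}
\int Q_{t}(x,z)Q_s(z,y)\,dz=Q_{t+s}(x,y),\qquad
|Q_t(x,y)|+t\,|\partial_tQ_t(x,y)|\lesssim G_t(x-y).
\end{gather*}
\end{defi}

We fix such a semigroup and write $Q_tg(x)=Q_t(x,g)=\int Q_t(x,y)g(y)dy$. By Minkowski's inequality, \eqref{eq:shift} and \eqref{eq:moment},
\begin{equation}\label{eq:Qbdd}
\|Q_tg\|_{L^p(w)}\lesssim\big\|G_t*|g|\big\|_{L^p(w)}\lesssim\|g\|_{L^p(w)}\qquad(0<t\le2).
\end{equation}

\subsection{Besov spaces}

We represent a distribution by its orbit under the semigroup.

\begin{defi}
For $\alpha\in\bbR$ and $p\in[1,\infty]$, let $E_p^\alpha(w)$ be the Banach space of all families $u=(u_t)_{0<t\le1}$ in $L^p(w)$ with
$$
\|u\|_{E_p^\alpha(w)}:=\sup_{0<t\le1}t^{-\alpha/\ell}\|u_t\|_{L^p(w)}<\infty.
$$
For $\alpha\le0$, the \emph{Besov space} $B_p^{\alpha,Q}(w)$ is the closed subspace of those $\Lambda$ with $Q_{t-s}\Lambda_s=\Lambda_t$ for $0<s<t\le1$. We write $Q_t(x,\Lambda):=\Lambda_t(x)$.
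\end{defi}

A function $g\in L^p(w)$ defines the element $(Q_tg)_t$. Let $\mathring B_p^{\alpha,Q}(w)$ be the closure of the elements defined by continuous $g\in L^p(w)$. This is the completion of \cite[Definition 2.9]{Hos25}, whose norm agrees with ours up to a factor $2$. The next proposition serves only to compare our statements with those of \cite{Hos25}.

\begin{prop}\label{prop:little}
Let $\alpha<0$. An element $\Lambda\in B_p^{\alpha,Q}(w)$ lies in $\mathring B_p^{\alpha,Q}(w)$ if and only if $\|\Lambda_t\|_{L^p(w)}=o(t^{\alpha/\ell})$ as $t\downarrow0$. Consequently, for $\alpha\le0$ and $\varepsilon>0$, the space $B_p^{\alpha,Q}(w)$ consists of the elements of $\mathring B_p^{\alpha-\varepsilon,Q}(w)$ with finite $E_p^\alpha(w)$ norm.
\end{prop}

\begin{proof}
The condition is closed, and functions satisfy it by \eqref{eq:Qbdd}. Conversely, suppose that it holds. The function $\Lambda_s=Q_{s/2}\Lambda_{s/2}$ is continuous by dominated convergence. The bounds on $Q_t$ and $\partial_tQ_t$ give
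$$
\|Q_t\Lambda_s-\Lambda_t\|_{L^p(w)}=\|(Q_{s+t/2}-Q_{t/2})\Lambda_{t/2}\|_{L^p(w)}\lesssim(1\wedge s/t)\,\|\Lambda_{t/2}\|_{L^p(w)}.
$$
Thus $(Q_t\Lambda_s)_t\to\Lambda$ in $E_p^\alpha(w)$ as $s\downarrow0$.
\end{proof}

\section{Regularity-integrability structures}\label{sec:RI}

We recall the framework of \cite[Section 3]{Hos25}. From now on $w$, $v$ and $wv$ are $G$-controlled weights.

\subsection{Structures and models}

An element of $\bbR\times[1,\infty]$ is written $\bfa=(r(\bfa),i(\bfa))$. The relation $\bfb\preceq\bfa$ means $r(\bfb)\le r(\bfa)$ and $i(\bfb)\ge i(\bfa)$. We write $\bfb\prec\bfa$ if moreover $r(\bfb)<r(\bfa)$. For $\bfb\preceq\bfa$ and $\beta>0$, define $\bfa\ominus\bfb$ and $\bfa\oplus\beta$ by
$$
r(\bfa\ominus\bfb)=r(\bfa)-r(\bfb),\qquad\frac1{i(\bfa\ominus\bfb)}=\frac1{i(\bfa)}-\frac1{i(\bfb)},\qquad\bfa\oplus\beta=(r(\bfa)+\beta,i(\bfa)).
$$

\begin{defi}
A \emph{regularity-integrability structure} is a triple $\scT=(\bfA,\bfT,\bfG)$. The set $\bfA\subset\bbR\times[1,\infty]$ has finitely many elements $\bfa\prec\bfc$ for each $\bfc\in\bbR\times[1,\infty]$. The space $\bfT=\bigoplus_{\bfa\in\bfA}\bfT_\bfa$ is a direct sum of Banach spaces, with projections $P_\bfa$; we put $\bfT_{\prec\bfc}=\bigoplus_{\bfa\prec\bfc}\bfT_\bfa$. The group $\bfG$ consists of continuous operators $\Gamma$ on $\bfT$ with $(\Gamma-\id)\bfT_\bfa\subset\bfT_{\prec\bfa}$ for all $\bfa$.
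\end{defi}

Nothing is lost by letting $\bfG$ contain all such operators. Sums and maxima over $\bfa,\bfb$ run over $\bfA$. We fix a \emph{regularity} of $\scT$, that is, a number $\alpha_0\le0$ with $\alpha_0\le r(\bfa)$ for all $\bfa\in\bfA$.

The distributions $\Pi_x\tau$ enter only through the numbers $\pi_t(x)\tau=Q_t(x,\Pi_x\tau)$, so we take these as the data.

\begin{defi}\label{def:model}
A \emph{model} $M=(\Pi,\Gamma)\in\scM_w(\scT)$ is given by linear forms $\pi_t(x)$ on $\bfT$, for $0<t\le1$, and operators $\Gamma_{yx}\in\bfG$. They satisfy $\Gamma_{zy}\Gamma_{yx}=\Gamma_{zx}$ and
\begin{equation}\label{eq:model}
\pi_t(x)=\int Q_{t-s}(x,y)\,\pi_s(y)\Gamma_{yx}\,dy\qquad(0<s<t\le1),
\end{equation}
and the following quantities are finite for every $\bfc$:
\begin{align*}
\|\Pi\|_{\bfc,w}&=\max_{\bfa\prec\bfc}\,\sup_{0<t\le1}t^{-r(\bfa)/\ell}\|\pi_t\|_{L^{i(\bfa)}(w;\bfT_\bfa^*)},\\
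\|\Gamma\|_{\bfc,w}&=\max_{\bfb\prec\bfa\prec\bfc}\,\sup_{h\ne0}\frac{\|\Gamma_{(x-h)x}\|_{L_x^{i(\bfa\ominus\bfb)}(w;\mcL(\bfT_\bfa,\bfT_\bfb))}}{w^*(h)\|h\|_\mfs^{r(\bfa\ominus\bfb)}}.
\end{align*}
Their sum is $\tri M\tri_{\bfc,w}$. The same sum for $\pi^{(1)}-\pi^{(2)}$ and $\Gamma^{(1)}-\Gamma^{(2)}$ is $\tri M^{(1)};M^{(2)}\tri_{\bfc,w}$.
\end{defi}

Here $w^*(h)$ is paired with $\Gamma_{(x-h)x}$, as in the estimate \cite[(3.1)]{Hos25}. (The definition there has $\Gamma_{(x+h)x}$, which is the same for even $w^*$.) We set $Q_t(y,\Pi_x\tau):=\pi_t(y)\Gamma_{yx}\tau$. In this sense $\Pi_x=\Pi_y\Gamma_{yx}$.

\subsection{Modelled distributions}

\begin{defi}
For $f:\bbR^d\to\bfT_{\prec\bfc}$, let $\Delta_{x;h}f=f(x-h)-\Gamma_{(x-h)x}f(x)$ and
$$
\lp f\rp_{\bfc,v}=\max_{\bfa\prec\bfc}\|P_\bfa f\|_{L^{i(\bfc\ominus\bfa)}(v)},\qquad
\|f\|_{\bfc,v}=\max_{\bfa\prec\bfc}\,\sup_{h\ne0}\frac{\|P_\bfa\Delta_{x;h}f\|_{L_x^{i(\bfc\ominus\bfa)}(v)}}{v^*(h)\|h\|_\mfs^{r(\bfc\ominus\bfa)}}.
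$$
We say that $f\in\mcD_v^\bfc(\Gamma)$ if their sum $\tri f\tri_{\bfc,v}$ is finite. Put $F_t(x)=\pi_t(x)f(x)$. A \emph{reconstruction} of $f$ is an element $\Lambda\in B_{i(\bfc)}^{\alpha_0,Q}(wv)$ with
$$
\lb\Lambda\rb_{\bfc,wv}:=\|\Lambda-F\|_{E_{i(\bfc)}^{r(\bfc)}(wv)}<\infty.
$$
Given two triples $(M^{(j)},f^{(j)},\Lambda^{(j)})$, we define $\|f^{(1)};f^{(2)}\|_{\bfc,v}$, $\tri f^{(1)};f^{(2)}\tri_{\bfc,v}$ and $\lb\Lambda^{(1)};\Lambda^{(2)}\rb_{\bfc,wv}$ by replacing each of $f$, $\Delta_{x;h}f$ and $\Lambda-F$ by the difference of its two versions.
\end{defi}

In proofs we omit the subscripts of these norms. The following two forms of H\"older's inequality are also the starting point of \cite{Hos25}.

\begin{lem}\label{lem:holder}
For $s,t\in(0,1]$,
\begin{equation}\label{eq:cohf}
\int G_t(h)\|\pi_s(x-h)\Delta_{x;h}f\|_{L_x^{i(\bfc)}(wv)}dh\lesssim\|\Pi\|_{\bfc,w}\|f\|_{\bfc,v}\sum_{\bfa\prec\bfc}s^{r(\bfa)/\ell}\,t^{r(\bfc\ominus\bfa)/\ell}.
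\end{equation}
If $w^2$ is $G$-controlled and $\bfa\prec\bfc$, then
\begin{multline}\label{eq:cohPi}
\int G_t(h)\|\pi_s(x-h)\Gamma_{(x-h)x}\|_{L_x^{i(\bfa)}(w^2;\bfT_\bfa^*)}dh\\
\lesssim\|\Pi\|_{\bfc,w}(1+\|\Gamma\|_{\bfc,w})\sum_{\bfb\preceq\bfa}s^{r(\bfb)/\ell}\,t^{r(\bfa\ominus\bfb)/\ell}.
\end{multline}
\end{lem}

\begin{proof}
Split $\Delta_{x;h}f$ and $\Gamma_{(x-h)x}$ into components. By H\"older's inequality and \eqref{eq:shift}, the two norms under the integrals are at most
\begin{gather*}
\sum_{\bfa\prec\bfc}w^*(h)\|\Pi\|s^{r(\bfa)/\ell}\cdot\|f\|\,v^*(h)\|h\|_\mfs^{r(\bfc\ominus\bfa)},\\
\sum_{\bfb\preceq\bfa}w^*(h)\|\Pi\|s^{r(\bfb)/\ell}\cdot(1+\|\Gamma\|)\,w^*(h)\|h\|_\mfs^{r(\bfa\ominus\bfb)},
\end{gather*}
respectively. Now apply \eqref{eq:moment}.
\end{proof}

\begin{rem}\label{rem:model}
In \cite{Hos25} a model is a limit of smooth models, for which $\Pi_x\tau$ is a continuous function. For these, \eqref{eq:model} is the semigroup property applied to $\Pi_x\tau=\Pi_y\Gamma_{yx}\tau$. The identity for $\Gamma$ passes to the limit along almost everywhere convergent subsequences. The identity \eqref{eq:model} passes to the limit because \eqref{eq:cohPi} comes from a bilinear estimate in $(\pi,\Gamma)$. This is the density argument of \cite[Remark 3.4]{Hos25}, which tacitly takes $w^2$ to be $G$-controlled. That condition holds by hypothesis in Section \ref{sec:sch}. It is automatic for the Gaussian-type functions $G$ of \cite[Example 2.7]{Hos25}, since \eqref{eq:controlled} with a larger $T$ gives $w^*(t^{\mfs/\ell}x)\lesssim G(x)^{-1/3}$. In Section \ref{sec:rec} we use only \eqref{eq:model} itself, as does \cite{Hos25}.
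\end{rem}

\subsection{Two models as one}

Let $M^{(j)}\in\scM_w(\scT)$ and $f^{(j)}\in\mcD_v^\bfc(\Gamma^{(j)})$ for $j=1,2$, and let $\varepsilon>0$. Give $\tilde\bfT_\bfa=\bfT_\bfa\times\bfT_\bfa$ the norm $\|(\tau,\sigma)\|=\|\tau-\sigma\|+\varepsilon\|\sigma\|$, and set
$$
\tilde\pi_t(x)(\tau,\sigma)=\pi^{(1)}_t(x)\tau-\pi^{(2)}_t(x)\sigma,\qquad
\tilde\Gamma_{yx}(\tau,\sigma)=(\Gamma^{(1)}_{yx}\tau,\Gamma^{(2)}_{yx}\sigma),\qquad\tilde f=(f^{(1)},f^{(2)}).
$$

\begin{lem}\label{lem:double}
These formulas define a model with index set $\bfA$, and $\tilde f\in\mcD_v^\bfc(\tilde\Gamma)$. If $\tri M^{(j)}\tri\le R$ and $\tri f^{(j)}\tri\le R$, then
\begin{align*}
\|\tilde\Pi\|&\le R+\varepsilon^{-1}\|\Pi^{(1)}-\Pi^{(2)}\|,&\|\tilde f\|&\le\|f^{(1)};f^{(2)}\|+\varepsilon R,\\
\|\tilde\Gamma\|&\le2R+\varepsilon^{-1}\|\Gamma^{(1)}-\Gamma^{(2)}\|,&\tri\tilde f\tri&\le\tri f^{(1)};f^{(2)}\tri+\varepsilon R.
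\end{align*}
If $\Lambda^{(j)}$ reconstructs $f^{(j)}$, then $\tilde\Lambda=\Lambda^{(1)}-\Lambda^{(2)}$ reconstructs $\tilde f$, and $\lb\tilde\Lambda\rb=\lb\Lambda^{(1)};\Lambda^{(2)}\rb$.
\end{lem}

\begin{proof}
The identities of Definition \ref{def:model} hold on each factor. The bounds on the left follow from $A^{(1)}\tau-A^{(2)}\sigma=A^{(1)}(\tau-\sigma)+(A^{(1)}-A^{(2)})\sigma$ for $A=\pi,\Gamma$. Those on the right follow from the choice of norm. Finally, $\tilde F=F^{(1)}-F^{(2)}$.
\end{proof}

\section{Reconstruction theorem}\label{sec:rec}

\begin{thm}\label{thm:rec}
Suppose that $r(\bfc)>0$, and let $M\in\scM_w(\scT)$. Every $f\in\mcD_v^\bfc(\Gamma)$ has exactly one reconstruction $\mcR f$, and
\begin{equation}\label{eq:rec}
\|\mcR f\|_{B_{i(\bfc)}^{\alpha_0,Q}(wv)}\lesssim\|\Pi\|_{\bfc,w}\tri f\tri_{\bfc,v},\qquad
\lb\mcR f\rb_{\bfc,wv}\lesssim\|\Pi\|_{\bfc,w}\|f\|_{\bfc,v}.
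\end{equation}
For two such pairs with $\tri M^{(j)}\tri_{\bfc,w}\le R$ and $\tri f^{(j)}\tri_{\bfc,v}\le R$,
\begin{align*}
\|\mcR f^{(1)}-\mcR f^{(2)}\|_{B_{i(\bfc)}^{\alpha_0,Q}(wv)}&\lesssim R\,\big(\|\Pi^{(1)}-\Pi^{(2)}\|_{\bfc,w}+\tri f^{(1)};f^{(2)}\tri_{\bfc,v}\big),\\
\lb\mcR f^{(1)};\mcR f^{(2)}\rb_{\bfc,wv}&\lesssim R\,\big(\|\Pi^{(1)}-\Pi^{(2)}\|_{\bfc,w}+\|f^{(1)};f^{(2)}\|_{\bfc,v}\big).
\end{align*}
\end{thm}

\begin{proof}
Write $\bfc=(\gamma,p)$ and $E^\alpha=E_p^\alpha(wv)$. H\"older's inequality gives $\|F\|_{E^{\alpha_0}}\lesssim\|\Pi\|\lp f\rp$, so $F+E^\gamma\subset E^{\alpha_0}$. For $0<\lambda<1$, put
$$
(S_\lambda u)_t=Q_{(1-\lambda)t}\,u_{\lambda t}.
$$
The reconstructions of $f$ are then exactly the points of $F+E^\gamma$ fixed by every $S_\lambda$.

By the semigroup property and \eqref{eq:Qbdd}, there is a constant $C$ such that
$$
S_\lambda S_\mu=S_{\lambda\mu},\qquad\|S_\lambda u\|_{E^\gamma}\le C\lambda^{\gamma/\ell}\|u\|_{E^\gamma}.
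$$
By \eqref{eq:model},
$$
(S_\lambda F-F)_t(x)=\int Q_{(1-\lambda)t}(x,x-h)\,\pi_{\lambda t}(x-h)\Delta_{x;h}f\,dh,
$$
so \eqref{eq:cohf} gives $\|S_\lambda F-F\|_{E^\gamma}\lesssim\lambda^{\alpha_0/\ell}\|\Pi\|\|f\|$. Hence each $S_\lambda$ maps the complete metric space $F+E^\gamma$ into itself.

Fix $\mu\in(0,1)$ with $C\mu^{\gamma/\ell}\le1/2$. The contraction $S_\mu$ has a unique fixed point $\Lambda\in F+E^\gamma$, and
$$
\|\Lambda-F\|_{E^\gamma}\le2\|S_\mu F-F\|_{E^\gamma}\lesssim\|\Pi\|\|f\|.
$$
Since the maps commute, $S_\lambda\Lambda$ is also fixed by $S_\mu$, so $S_\lambda\Lambda=\Lambda$ for all $\lambda$. Thus $\Lambda$ is the unique reconstruction. The bounds on $F$ and $\Lambda-F$ give \eqref{eq:rec}.

For either Lipschitz estimate, let $D$ be any number larger than the bracket on its right-hand side, and use Lemma \ref{lem:double} with $\varepsilon=D/R$. Then $\|\tilde\Pi\|\le2R$, and the relevant norm of $\tilde f$ is at most $2D$. By uniqueness $\mcR\tilde f=\mcR f^{(1)}-\mcR f^{(2)}$, so \eqref{eq:rec} for $\tilde f$ is the claim.
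\end{proof}

\begin{rem}\label{rem:little}
The proof of \cite[Theorem 4.1]{Hos25} produces an element of $\mathring B^{\alpha_0-\varepsilon,Q}_p(wv)$ with finite $E^{\alpha_0}$ norm. By Proposition \ref{prop:little}, this is exactly our conclusion. If $\alpha_0<0$, the same proposition shows that $\mcR f$ lies in the completion $\mathring B^{\alpha_0,Q}_p(wv)$ if and only if $\|F_t\|_{L^p(wv)}=o(t^{\alpha_0/\ell})$. This holds, for instance, when $r(\bfa)>\alpha_0$ for all $\bfa\prec\bfc$.

It can fail even for a smooth model. Take the heat semigroup on $\bbR$, with $\ell=2$, $w=v=1$, $\alpha_0=-1$, and a single symbol $\Xi$ of index $(-1,\infty)$. Let
$$
\Pi_x\Xi=\xi:=\sum_{n\ge1}n\,\varphi(n(\cdot-n)),
$$
where $\varphi$ is a continuous probability density supported in $[0,1]$. The function $\xi$ has mass one on each $[n,n+1]$, and this mass concentrates as $n\to\infty$. Hence $(4\pi t)^{-1/2}\le\|Q_t\xi\|_\infty\lesssim t^{-1/2}$ for $t\le1$. So $f\equiv\Xi$, with $\bfc=(1,\infty)$, has no reconstruction in the completion.
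\end{rem}

\section{Multilevel Schauder estimate}\label{sec:sch}

In this section $w^2v$ is $G$-controlled, and hence so is $w^2$. We fix $0<\beta\le\bar\beta$ and $\delta>0$.

\subsection{Regularizing kernels and their truncations}

\begin{defi}\label{def:K}
A \emph{$\bar\beta$-regularizing kernel} is a family of continuous functions $K_t(x,y)$, $t>0$, such that, for some constant $C_K$,
\begin{itemize}
\item[(i)] $\int K_t(x,z)Q_s(z,y)\,dz=K_{t+s}(x,y)$;
\item[(ii)] $|\partial_x^\bfk K_t(x,y)|\le C_K\,t^{(\bar\beta-|\bfk|_\mfs)/\ell-1}G_t(x-y)$ whenever $|\bfk|_\mfs<\delta$;
\item[(iii)] whenever $\|e\|_\mfs\le t^{1/\ell}$,
$$
\Big|K_t(x+e,y)-\sum_{|\bfk|_\mfs<\delta}\frac{e^\bfk}{\bfk!}\partial_x^\bfk K_t(x,y)\Big|\le C_K\|e\|_\mfs^\delta\,t^{(\bar\beta-\delta)/\ell-1}G_t(x-y).
$$
\end{itemize}
\end{defi}

The analogue of (iii) for derivatives of $K_t$, also assumed in \cite[Definition 5.1]{Hos25}, will not be needed. We fix such a kernel. The full operator and its truncation at scale $\rho>0$ are
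$$
K=\int_0^1K_t\,dt,\qquad K^\rho=\int_{t_\rho}^1K_t\,dt,\qquad t_\rho:=(2\rho^\ell)\wedge1.
$$

\begin{defi}
Let $u$ be a weight. A \emph{germ $Z$ of order $\bfa$} is a function of $(t,y,x)$ with values in a Banach space, written $Q_t(y,Z_x)$, such that
$$
[Z]_{\bfa,u}:=\sup_{0<t\le1}t^{-r(\bfa)/\ell}\int G_t(h)\,\|Q_t(x-h,Z_x)\|_{L_x^{i(\bfa)}(u)}\,dh<\infty.
$$
We put $\partial^\bfk K_t(z,Z_x)=\int\partial_z^\bfk K_{t/2}(z,y)\,Q_{t/2}(y,Z_x)\,dy$, and define $\partial^\bfk K(z,Z_x)$ and $K^\rho(z,Z_x)$ by integrating in $t$.
\end{defi}

By (i), this is the usual action of the kernel when $Z_x$ is a function. By (ii),
\begin{equation}\label{eq:Kt}
\|\partial^\bfk K_t(x,Z_x)\|_{L_x^{i(\bfa)}(u)}\lesssim C_K[Z]_{\bfa,u}\,t^{(r(\bfa)+\bar\beta-|\bfk|_\mfs)/\ell-1}\qquad(|\bfk|_\mfs<\delta,\ t\le1).
\end{equation}
So if $r(\bfa)+\beta<\delta$, the polynomial
\begin{equation}\label{eq:taylor}
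(\mcT_xZ)(X):=\sum_{|\bfk|_\mfs<r(\bfa)+\beta}\frac{X^\bfk}{\bfk!}\,\partial^\bfk K(x,Z_x)
\end{equation}
is well defined, and its coefficients have $L_x^{i(\bfa)}(u)$ norms $\lesssim C_K[Z]_{\bfa,u}$. The key fact is that it approximates $K^\rho(\cdot,Z_x)$ on the ball of radius $\rho$ about $x$. This holds for every $\rho$ and for either sign of $r(\bfa)+\beta$.

\begin{lem}\label{lem:key}
Let $Z$ be a germ of order $\bfa$ with $\theta:=r(\bfa)+\beta<\delta$. Assume that $\beta<\bar\beta$ or $\theta\notin\bbN[\mfs]$. For $\rho>0$ and $\|e\|_\mfs\le\rho$, the error
$$
\mcE_x^\rho Z(e):=K^\rho(x+e,Z_x)-(\mcT_xZ)(e)
$$
satisfies $\|\mcE_x^\rho Z(e)\|_{L_x^{i(\bfa)}(u)}\lesssim C_K[Z]_{\bfa,u}\,\rho^\theta$.
\end{lem}

\begin{proof}
We omit the factor $C_K[Z]_{\bfa,u}$. The bounds below also show that all integrals converge absolutely for almost every $x$. We have
\begin{align*}
\mcE_x^\rho Z(e)&=\int_{t_\rho}^1\Big\{K_t(x+e,Z_x)-\sum_{|\bfk|_\mfs<\theta}\frac{e^\bfk}{\bfk!}\partial^\bfk K_t(x,Z_x)\Big\}dt
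-\sum_{|\bfk|_\mfs<\theta}\frac{e^\bfk}{\bfk!}\int_0^{t_\rho}\partial^\bfk K_t(x,Z_x)\,dt.
\end{align*}
By \eqref{eq:Kt} and $\beta\le\bar\beta$, the last sum has norm $\lesssim\sum_{|\bfk|_\mfs<\theta}\rho^{|\bfk|_\mfs}\,t_\rho^{(\theta-|\bfk|_\mfs)/\ell}\lesssim\rho^\theta$.

In the first integral $\rho\le(t/2)^{1/\ell}$. Let $m$ be the least element of $\bbN[\mfs]\cup\{\delta\}$ with $m\ge\theta$. Apply (iii) to $K_{t/2}$, and bound the surplus terms, those with $m\le|\bfk|_\mfs<\delta$, by \eqref{eq:Kt}. This shows that the braces have norm $\lesssim(\rho t^{-1/\ell})^m\,t^{(r(\bfa)+\bar\beta)/\ell-1}$. The integral therefore has norm
$$
\lesssim\rho^\theta\int_{t_\rho}^1(\rho t^{-1/\ell})^{m-\theta}\;t^{(\bar\beta-\beta)/\ell}\,\frac{dt}t\lesssim\rho^\theta,
$$
because both powers are at most $1$, and one of $m-\theta$ and $\bar\beta-\beta$ is positive.
\end{proof}

\subsection{Abstract integrations and compatible models}

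Let $M\in\scM_w(\scT)$, let $f\in\mcD_v^\bfc(\Gamma)$ with $r(\bfc)+\beta<\delta$, and let $\Lambda$ be a reconstruction of $f$. We do not assume $r(\bfc)>0$. Consider the $\bfT_\bfa^*$-valued germs $\Pi_x^\bfa=\Pi_x|_{\bfT_\bfa}$ and the scalar germ $U_x=\Lambda-\Pi_xf(x)$. Since $\Pi_x=\Pi_y\Gamma_{yx}$, they are related by
\begin{equation}\label{eq:germs}
U_x=U_y+\sum_{\bfa\prec\bfc}\Pi_y^\bfa\,P_\bfa\Delta_{x;h}f,\qquad y=x-h.
\end{equation}
In particular $Q_t(y,U_x)=(\Lambda_t-F_t)(y)+\pi_t(y)\Delta_{x;h}f$. Lemma \ref{lem:holder} with $s=t$, together with \eqref{eq:shift} and \eqref{eq:moment}, now gives for $\bfa\prec\bfc$
\begin{equation}\label{eq:orders}
[\Pi^\bfa]_{\bfa,w^2}\lesssim\|\Pi\|(1+\|\Gamma\|),\qquad[U]_{\bfc,wv}\lesssim\lb\Lambda\rb+\|\Pi\|\|f\|.
\end{equation}
So $\Pi^\bfa$ has order $\bfa$ and $U$ has order $\bfc$. The operators $\mcJ$ and $\mcN$ of \cite{Hai14, Hos25} are the corresponding polynomials \eqref{eq:taylor}:
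$$
\mcJ(x)\tau=(\mcT_x\Pi^\bfa)\tau\quad(\tau\in\bfT_\bfa,\ r(\bfa)+\beta<\delta),\qquad\mcN(x)=\mcT_xU.
$$

\begin{defi}
Let $\bar\scT=(\bar\bfA,\bar\bfT,\bar\bfG)$ be a second structure, containing the monomials $X^\bfk\in\bar\bfT_{(|\bfk|_\mfs,\infty)}$. An \emph{abstract integration} of order $\beta$ is a continuous linear map $\mcI:\bfT\to\bar\bfT$ with $\mcI\bfT_\bfa\subset\bar\bfT_{\bfa\oplus\beta}$. A model $\bar M\in\scM_w(\bar\scT)$ is \emph{compatible} with $M$ if
\begin{equation}\label{eq:compatible}
\bar\Gamma_{yx}X^\bfk=(X+y-x)^\bfk,\qquad
\bar\Gamma_{yx}\big(\mcI+\mcJ(x)\big)=\big(\mcI+\mcJ(y)\big)\Gamma_{yx}\quad\text{on }\bfT_{\prec(\delta-\beta,1)}.
\end{equation}
The lift of $K$ is $\mcK f(x):=\mcI f(x)+\mcJ(x)f(x)+\mcN(x)\in\bar\bfT_{\prec\bfc\oplus\beta}$.
\end{defi}

\subsection{The estimate for modelled distributions}

Let $\|\mcI\|$ denote the operator norm of $\mcI$ on $\bfT_{\prec\bfc}$.

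\begin{thm}\label{thm:sch}
Let $r(\bfc)+\beta<\delta$. If $\beta=\bar\beta$, assume that $r(\bfa)+\beta\notin\bbN[\mfs]$ for all $\bfa\in\bfA\cup\{\bfc\}$. Let $M$ and $\bar M$ be compatible, and let $\Lambda$ be any reconstruction of $f\in\mcD_v^\bfc(\Gamma)$. Then $\mcK f\in\mcD_{w^2v}^{\bfc\oplus\beta}(\bar\Gamma)$, and
\begin{align}
\lp\mcK f\rp_{\bfc\oplus\beta,w^2v}&\lesssim\|\mcI\|\lp f\rp_{\bfc,v}+C_K\big\{\|\Pi\|_{\bfc,w}(1+\|\Gamma\|_{\bfc,w})\tri f\tri_{\bfc,v}+\lb\Lambda\rb_{\bfc,wv}\big\},\label{eq:S1}\\
\|\mcK f\|_{\bfc\oplus\beta,w^2v}&\lesssim\|\mcI\|\|f\|_{\bfc,v}+C_K\big\{\|\Pi\|_{\bfc,w}(1+\|\Gamma\|_{\bfc,w})\|f\|_{\bfc,v}+\lb\Lambda\rb_{\bfc,wv}\big\}.\label{eq:S2}
\end{align}
For two sets of such data with $\tri M^{(j)}\tri_{\bfc,w}\le R$ and $\tri f^{(j)}\tri_{\bfc,v}\le R$,
\begin{multline*}
\tri\mcK f^{(1)};\mcK f^{(2)}\tri_{\bfc\oplus\beta,w^2v}\lesssim\big\{\|\mcI\|+C_K(1+R)^2\big\}\\
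\times\big(\tri M^{(1)};M^{(2)}\tri_{\bfc,w}+\tri f^{(1)};f^{(2)}\tri_{\bfc,v}+\lb\Lambda^{(1)};\Lambda^{(2)}\rb_{\bfc,wv}\big).
\end{multline*}
\end{thm}

\begin{proof}
Write $\bfc=(\gamma,p)$ and $L=C_K\{\|\Pi\|(1+\|\Gamma\|)\|f\|+\lb\Lambda\rb\}$. Fix $h\ne0$ and put $y=x-h$.

\medskip\noindent
{\bf (1) Reduction to polynomials.} By \eqref{eq:compatible}, we have $\mcK f(x)=\mcI f(x)+\mcP_x$ and $\Delta_{x;h}\mcK f=\mcI\Delta_{x;h}f+\mcA_{x;h}$, where
\begin{align*}
\mcP_x&=\mcJ(x)f(x)+\mcN(x),\\
\mcA_{x;h}(X)&=\big(\mcJ(y)\Delta_{x;h}f\big)(X)+\mcN(y)(X)-\mcN(x)(X-h)
\end{align*}
are polynomials of degree less than $\gamma+\beta$. Since $(\bfc\oplus\beta)\ominus(\bfa\oplus\beta)=\bfc\ominus\bfa$ and $w\le1\le w^*$, the terms with $\mcI$ give the first summands in \eqref{eq:S1} and \eqref{eq:S2}. Since $(\bfc\oplus\beta)\ominus(|\bfk|_\mfs,\infty)=(\gamma+\beta-|\bfk|_\mfs,p)$, the coefficients of the polynomials are to be measured in $L^p(w^2v)$. The bound stated after \eqref{eq:taylor}, with \eqref{eq:orders} and H\"older's inequality, gives \eqref{eq:S1}. For \eqref{eq:S2} it remains to show that the coefficient $\mcA_{x;h}^\bfk$ of $X^\bfk$ satisfies
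\begin{equation}\label{eq:goal}
\|h\|_\mfs^{|\bfk|_\mfs}\,\|\mcA_{x;h}^\bfk\|_{L_x^p(w^2v)}\lesssim L\,(w^2v)^*(h)\,\|h\|_\mfs^{\gamma+\beta}.
\end{equation}

\medskip\noindent
{\bf (2) Values.} Let $\rho=2\|h\|_\mfs$ and $\|e\|_\mfs\le\|h\|_\mfs$. The point $z=y+e=x+(e-h)$ is within distance $\rho$ of both $x$ and $y$. We have
$$
\mcA_{x;h}(e)=\mcE_x^\rho U(e-h)-\mcE_y^\rho U(e)-\sum_{\bfa\prec\bfc}\mcE_y^\rho\Pi^\bfa(e)\,P_\bfa\Delta_{x;h}f,
$$
because the terms $K^\rho(z,\cdot)$ on the right cancel by \eqref{eq:germs}. Lemma \ref{lem:key} applies to each error. With \eqref{eq:shift}, H\"older's inequality and \eqref{eq:orders}, it gives
\begin{align*}
\|\mcA_{x;h}(e)\|_{L_x^p(w^2v)}
&\lesssim C_K(w^2v)^*(h)\Big\{[U]_{\bfc,wv}\,\rho^{\gamma+\beta}+\sum_{\bfa\prec\bfc}[\Pi^\bfa]_{\bfa,w^2}\,\rho^{r(\bfa)+\beta}\,\|f\|\,\|h\|_\mfs^{\gamma-r(\bfa)}\Big\}\\
&\lesssim L\,(w^2v)^*(h)\,\|h\|_\mfs^{\gamma+\beta}.
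\end{align*}

\medskip\noindent
{\bf (3) Coefficients.} Polynomials of degree less than $\gamma+\beta$ form a finite-dimensional space, whose dual is spanned by evaluations at points of $\{\|e\|_\mfs\le1\}$. So each coefficient is a fixed finite linear combination of such values. Apply this to $e\mapsto\mcA_{x;h}\big((\|h\|_\mfs^{\mfs_i}e_i)_i\big)$, whose coefficients are $\|h\|_\mfs^{|\bfk|_\mfs}\mcA_{x;h}^\bfk$. Step (2) then yields \eqref{eq:goal}.

\medskip\noindent
{\bf (4) Differences.} Let $D$ be any number larger than the last bracket in the statement. The terms with $\mcI$ contribute at most $\|\mcI\|D$. The polynomials $\mcP,\mcA$ and their bounds involve only $(M,f,\Lambda)$. For the triple of Lemma \ref{lem:double} they equal $\mcP^{(1)}-\mcP^{(2)}$ and $\mcA^{(1)}-\mcA^{(2)}$. With $\varepsilon=D/R$ we have $\|\tilde\Pi\|\le2R$, $\|\tilde\Gamma\|\le3R$, $\tri\tilde f\tri\le2D$ and $\lb\tilde\Lambda\rb\le D$. Hence the polynomials contribute $\lesssim C_K(1+R)^2D$.
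\end{proof}

This completes the proofs of the two main theorems. As a by-product, Lemma \ref{lem:key} also identifies the reconstruction of $\mcK f$. Call $(M,\bar M)$ \emph{$K$-admissible} if $\alpha_0+\bar\beta>0$ and the identities
$$
\bar\Pi_xX^\bfk=(\cdot-x)^\bfk,\qquad\bar\Pi_x\mcI\tau=K(\cdot,\Pi_x\tau)-(\mcJ(x)\tau)(\cdot-x)\qquad(\tau\in\bfT_{\prec(\delta-\beta,1)})
$$
hold after applying $Q_t(x,\cdot)$. The following is the identity of \cite[Theorem 5.13]{Hos25}. We obtain it with the constant $L$ of the preceding proof, whereas the bound stated there has no factor $1+\|\Gamma\|$.

\begin{cor}
In Theorem \ref{thm:sch}, suppose also that $(M,\bar M)$ is $K$-admissible and $r(\bfc)+\beta>0$. Then $K\Lambda:=\int_0^1K_{t/2}\Lambda_{t/2}\,dt$ is the unique reconstruction of $\mcK f$, and $\lb K\Lambda\rb_{\bfc\oplus\beta,w^2v}\lesssim L$.
\end{cor}

\begin{proof}
The integral converges in $L^p(wv)$ because $\alpha_0+\bar\beta>0$. With $y=x-h$ and $\rho=\|h\|_\mfs$,
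$$
\big(K\Lambda-\bar\Pi_x\mcK f(x)\big)(y)=K(y,U_x)-\mcN(x)(-h)=\mcE_x^\rho U(-h)+\int_0^{t_\rho}K_t(y,U_x)\,dt.
$$
In $L_x^p(w^2v)$, the first term is $\lesssim L\rho^{\gamma+\beta}$. By \eqref{eq:germs} and \eqref{eq:Kt}, the second is
$$
\lesssim L\,(w^2v)^*(h)\Big\{t_\rho^{(\gamma+\bar\beta)/\ell}+\sum_{\bfa\prec\bfc}t_\rho^{(r(\bfa)+\bar\beta)/\ell}\rho^{\gamma-r(\bfa)}\Big\}\lesssim L\,(w^2v)^*(h)\,\rho^{\gamma+\bar\beta}.
$$
Integrating against $Q_t(x,x-h)\,dh$ and using \eqref{eq:moment} gives the bound. The difference of two reconstructions lies in $E_p^{\gamma+\beta}(w^2v)$ and is fixed by $S_\mu$. For small $\mu$ this map is a linear contraction, so the difference is zero.
\end{proof}

\end{document}
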